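\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\begin{document}

\title{On Visibility Representations of Arbitrary Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rectangle visibility representation (RVR) draws vertices as axis-aligned rectangles and edges as horizontal or vertical lines of sight. Biedl, Liotta and Montecchiani characterized the 1-plane graphs that have an embedding-preserving RVR, and recognized them in linear time. We remove the hypothesis of 1-planarity from both results. An embedded graph, with any number of crossings per edge, has an RVR if and only if its planarization contains no cactus that violates a simple angle count. For $n$ vertices and $c$ crossings, a deterministic algorithm finds either such a cactus or an RVR of area $O(n^2)$ in optimal $O(n+c)$ time. Its main ingredient is a linear-time solver for planar systems of difference constraints of bounded width, which also finds perfect matchings in planar bipartite graphs in linear time. Finally, we show that every 3-connected 1-plane graph has a visibility representation by orthogonal polygons with at most four reflex corners each. This matches the known lower bound.
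\end{abstract}

% ==================================================================
\section{Introduction}
% ==================================================================

In a \emph{rectangle visibility representation} (RVR) of a graph, the vertices are disjoint axis-aligned rectangles. Each edge is a horizontal or vertical segment that joins the rectangles of its endpoints and meets no other rectangle. Edges have no bends, and they cross only at right angles.

All planar graphs have such a representation~\cite{TT,Wis}, while for general graphs the existence problem is NP-hard~\cite{She}. It becomes tractable when enough of the topology is prescribed. Streinu and Whitesides~\cite{SW} treated a setting in which the direction of each edge is part of the input. Biedl, Liotta and Montecchiani~\cite{BLM} prescribed the embedding instead. Their flow-based test takes $O(N^{1.5}\log N)$ time, where $N$ is the number of vertices plus crossings. Their main result concerns \emph{1-plane} graphs, in which each edge is crossed at most once. Such a graph has an RVR exactly when it avoids three configurations, called B, W and T, and an RVR or one of these configurations can be found in linear time. They asked for characterizations of larger classes, such as 2-planar and fan-planar graphs.

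Later work allowed more general shapes. Di Giacomo {\em et al.}~\cite{DG} characterized the embedded graphs that have an \emph{ortho-polygon visibility representation} (OPVR), where vertices are arbitrary orthogonal polygons. Their condition holds for all 1-plane graphs, so it does not tell whether rectangles suffice. For 3-connected 1-plane graphs, Liotta, Montecchiani and Tappini~\cite{LMT} proved that five reflex corners per polygon are always enough and that four are sometimes needed. As for running time, the flow problem of~\cite{BLM} is planar. The reduction of Miller and Naor~\cite{MN} and the shortest-path algorithm of Karczmarz~\cite{Kar} therefore solve it in $O(N\log N)$ time. This is the best bound that we can obtain from the literature.

In this paper we extend the main result of~\cite{BLM} to all embedded graphs. We define one family of obstructions, the \emph{cactus configurations}, and show that an embedded graph has an RVR if and only if it contains none of them. In 1-plane graphs the family reduces to B, W and T. With two crossings per edge no finite list exists, and it is not enough to inspect cycles. We then show how to find an RVR or a cactus configuration in $O(N)$ time.

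The characterization follows from the duality between planar flows and potentials~\cite{MN}, applied to the corner-counting flow of~\cite{BLM,DG}. Most of the work goes into the linear running time. We cut a planar system of difference constraints into small pieces and replace each piece by a polynomially smaller non-planar graph. The result is small enough that a near-linear algorithm for general graphs solves it in linear time. As a by-product, the time needed to find a perfect matching in a planar bipartite graph drops from $O(n\log n)$~\cite{Kar} to $O(n)$. Our description of the obstructions also closes the gap left in~\cite{LMT}: four reflex corners always suffice.

\medskip
{\noindent\bf Paper structure.} Section~\ref{se:prelim} gives the definitions and translates representations into angle counts. Section~\ref{se:main} contains the characterization and the testing algorithm, whose main subroutine is developed in Section~\ref{se:time}. Section~\ref{se:opvr} deals with orthogonal polygons, and Section~\ref{se:concl} lists open problems.

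% ==================================================================
\section{Definitions and Basic Results}\label{se:prelim}
% ==================================================================

\subsection{Embedded graphs and their representations}

We use the conventions of~\cite{BLM}. Graphs to be represented are simple. Two edges share at most one point, which is a common endpoint or a proper crossing. An \emph{embedded graph} $G$ is given by its \emph{planarization} $G_p$, the plane graph in which each crossing has been replaced by a \emph{dummy-vertex} of degree 4. The other vertices of $G_p$ are \emph{original}. The graph $G_p$ is simple and its outer face is fixed. If $G$ has $n$ vertices and $c$ crossings, then $G_p$ has size $\Theta(N)$, where $N=n+c$.

All representations must preserve the embedding, and edges never attach at corners. All algorithms are deterministic and run on a word RAM with words of logarithmic length.

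The components of $G_p$ can be represented independently, since a shrunken copy of one representation fits into any face of another. Hence we assume that $G_p$ is connected and has an edge. We return to the general case in Section~\ref{sse:test}.

\subsection{Angle assignments}

Let $K$ be a connected simple plane graph with at least one edge. An \emph{angle} of $K$ at a vertex $v$ is a pair $(e,e')$ of edges such that $e'$ follows $e$ counterclockwise around $v$. If $v$ has degree 1, then $e'=e$. Each angle lies in one face. For a face $f$, put $\sigma(f)=4$ if $f$ is bounded and $\sigma(f)=-4$ otherwise.

\begin{definition}
An \emph{angle assignment} of $K$ is an integer function $x$ on its angles such that, for every vertex $v$ and every face $f$,
\[
\sum_{\alpha\text{ at }v}x(\alpha)=4
\qquad\text{and}\qquad
\sum_{\alpha\text{ in }f}\bigl(2-x(\alpha)\bigr)=\sigma(f).
\]
\end{definition}

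For an angle $\alpha$ of $G_p$, let $\mu(\alpha)=1$ if $\alpha$ is at a dummy-vertex and $\mu(\alpha)=0$ otherwise. An angle assignment $x$ of $G_p$ is \emph{valid} if $x\ge\mu$. This forces $x=1$ at all dummy-vertices. The next lemma restates the reduction of~\cite{BLM,DG}.

\begin{lemma}\label{le:tsm}
(a) If $G$ has an RVR, then $G_p$ has a valid angle assignment.

(b) Let $x$ be an angle assignment of $G_p$ with $x=1$ at all dummy-vertices. Then $G$ has an OPVR in which each vertex $v$ has $\sum_{\alpha\text{ at }v}\max\{0,-x(\alpha)\}$ reflex corners. If $x$ is valid, this is an RVR, and it can be computed in $O(N)$ time with integer coordinates of size $O(N)$.
\end{lemma}
\begin{proof}
(a) At an original vertex, let $x(\alpha)$ be the number of rectangle corners between the two edges of $\alpha$. At a dummy-vertex, let $x(\alpha)=1$. In the first case $\alpha$ gives its face two angles of $90^\circ$ and $x(\alpha)$ angles of $270^\circ$. In the second case it gives one angle of $90^\circ$. In any face $f$ of an orthogonal drawing, the number of $90^\circ$ angles minus the number of $270^\circ$ angles is $\sigma(f)$. Thus $x$ is a valid angle assignment.

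(b) Replace each original vertex by a cycle, with one attachment node per incident edge and $|x(\alpha)|$ corner nodes within each angle $\alpha$. An attachment node gets $180^\circ$ inside the cycle and $90^\circ$ in each of its other two angles. A corner node gets $90^\circ$ inside and $270^\circ$ outside if $x(\alpha)>0$, and the reverse if $x(\alpha)<0$. All angles at dummy-vertices get $90^\circ$.

The angles at each node sum to $360^\circ$. By the two equations for $x$, every face satisfies the count used in (a). Tamassia~\cite{Tam} showed that such angles are realized by a planar orthogonal drawing without bends, computable in linear time on a grid of linear side length. This drawing is the required representation.
\end{proof}

\begin{lemma}\label{le:exists}
Some angle assignment $y$ of $G_p$, with values of size $O(N)$, can be found in $O(N)$ time.
\end{lemma}
\begin{proof}
View each angle as an edge joining its vertex to its face. This gives a connected bipartite multigraph. We need edge values with sum $4$ at each vertex and sum $2\deg(f)-\sigma(f)$ at each face $f$. By Euler's formula, the two sides have equal totals. Put $y=0$ outside a spanning tree, and solve for the tree edges starting from the leaves.
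\end{proof}

If $K$ is a connected subgraph of $G_p$, then each angle $\gamma$ of $K$ is a union of consecutive angles of $G_p$. We define $x(\gamma)$ and $\mu(\gamma)$ by summing over these angles.

\begin{lemma}\label{le:restrict}
An angle assignment of $G_p$ induces an angle assignment of every connected subgraph $K$ with at least one edge.
\end{lemma}
\begin{proof}
Extend a spanning tree of $K$ to one of $G_p$. We can reach $K$ by deleting the edges that are in neither $K$ nor this tree, and then repeatedly deleting leaves. The sums at the remaining vertices never change.

A deletion of the first kind merges two faces and two pairs of angles. The new face sum is $4+4-4=4$, or $4-4-4=-4$ if one of the faces was unbounded. Deleting a leaf removes a term $2-4$ and merges one pair of angles, which leaves the face sum unchanged.
\end{proof}

\subsection{Potentials}

Consider a digraph with integer arc lengths $\ell$. For an integer function $p$ on its vertices, the \emph{reduced length} of an arc $u\to v$ is $\ell(u\to v)+p(u)-p(v)$. Passing to reduced lengths changes the length of every $s$--$t$ walk by $p(s)-p(t)$. We call $p$ a \emph{feasible potential} if all reduced lengths are non-negative. It is well known that a feasible potential exists if and only if no directed cycle has negative length.

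An edge of an undirected graph consists of two opposite arcs, called \emph{darts}. Their lengths may differ, and we call the sum of the two lengths the \emph{width} of the edge. Passing to reduced lengths preserves widths. So if all widths are at most $\omega$, then the reduced lengths of a feasible potential lie in $\{0,\dots,\omega\}$. For constant $\omega$, Dijkstra's algorithm with buckets then takes linear time.

% ==================================================================
\section{Arbitrary embedded graphs}\label{se:main}
% ==================================================================

\subsection{Background}

A \emph{cactus} in $G$ is a pair $(K,F)$, where $K$ is a connected subgraph of $G_p$ with at least one edge, and $F$ is a face of $K$ that lies on exactly one side of every edge of $K$. All blocks of $K$ are then cycles. The simplest example is a cycle with one of its two sides.

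Let $k$ be the number of angles of $F$ at original vertices. An angle of $F$ at a dummy-vertex covers one, two or three of the four quadrants of the crossing. Let $c_i$ be the number of such angles that cover $i$ quadrants. The \emph{weight} of the cactus is
\[
w(F)=2k+c_1-c_3=\sum_{\gamma\text{ in }F}\bigl(2-\mu(\gamma)\bigr).
\]

\begin{definition}
A \emph{cactus configuration} is a cactus $(K,F)$ with $w(F)<\sigma(F)$. That is, either $F$ is bounded and $2k+c_1-c_3<4$, or $F$ is unbounded and $2k+c_1-c_3<-4$.
\end{definition}

\subsection{Main result and outline}

\begin{theorem}\label{th:char}
An embedded graph has an RVR if and only if it contains no cactus configuration.
\end{theorem}

\begin{theorem}\label{th:test}
Given an embedded graph with $n$ vertices and $c$ crossings, one can compute in $O(n+c)$ time either an RVR on an $O(n)\times O(n)$ grid or a cactus configuration.
\end{theorem}

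We prove Theorem~\ref{th:char} in Sections~\ref{sse:nec} and~\ref{sse:suf}, and compare it with the 1-plane case in Section~\ref{sse:few}. In Section~\ref{sse:test} we derive Theorem~\ref{th:test} from the following result, whose proof is postponed to Section~\ref{se:time}.

\begin{theorem}\label{th:pot}
Fix a constant $\omega$. Let $H$ be a plane multigraph of size $N$ whose darts have integer lengths of $O(\log N)$ bits and whose edges have width at most $\omega$. Then a feasible potential or a simple negative cycle of $H$ can be found in $O(N)$ time.
\end{theorem}

\subsection{Proof of necessary condition}\label{sse:nec}

\begin{lemma}\label{le:nec}
If $G$ has an RVR, then $w(F)\ge\sigma(F)$ for every cactus $(K,F)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:tsm} there is an angle assignment $x\ge\mu$. By Lemma~\ref{le:restrict},
\[
\sigma(F)=\sum_{\gamma\text{ in }F}(2-x(\gamma))\le\sum_{\gamma\text{ in }F}(2-\mu(\gamma))=w(F).\qedhere
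\]
\end{proof}

\subsection{Proof of sufficient condition}\label{sse:suf}

The \emph{medial digraph} $M$ of $G_p$ has a node for each edge of $G_p$ and an arc $e\to e'$ for each angle $(e,e')$. It inherits a plane embedding from $G_p$. The angles at a vertex form a directed cycle of $M$. If $(e,e')$ is an angle at $v$, then the next angle of the same face has the form $(e',e'')$ and is at the other end of $e'$. So the angles of a face form a directed closed walk.

Fix an angle assignment $y$ as in Lemma~\ref{le:exists}, and give each arc $\alpha$ the length $\ell(\alpha)=y(\alpha)-\mu(\alpha)$. The cycle around a vertex then has length $4$ or $0$.

\begin{observation}\label{ob:pot}
If $p$ is a feasible potential of $M$, then setting $x(\alpha)=y(\alpha)+p(e)-p(e')$ for each angle $\alpha=(e,e')$ gives an angle assignment with $x\ge\mu$.
\end{observation}

Indeed, the terms involving $p$ cancel around every vertex and every face. It remains to identify the negative cycles of $M$.

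\begin{lemma}\label{le:cycle}
Let $Z$ be a simple directed cycle of $M$ that is not the cycle around a vertex. Then there is a cactus $(K,F)$ such that the arcs of $Z$ are exactly the angles of $G_p$ that make up the angles of $F$. Moreover, $\ell(Z)=w(F)-\sigma(F)$.
\end{lemma}
\begin{proof}
Say that $Z$ \emph{follows} an edge $e$ if it enters the node $e$ through an angle at one end of $e$ and leaves it through an angle at the other end. If $Z$ followed no edge, it would be the cycle around a vertex. So the followed edges form a non-empty closed trail. Let $K$ be the subgraph that they form.

Between two consecutive followed edges $e$ and $e'$, the cycle $Z$ turns counterclockwise around a common end $v$. The edges passed on the way are not in $K$, because $Z$ visits each node only once. Hence $(e,e')$ is an angle of $K$ at $v$. The next such angle begins with $e'$, at the other end of $e'$. These angles therefore trace one face $F$ of $K$. Its boundary walk uses every edge of $K$ exactly once, so $(K,F)$ is a cactus. By Lemma~\ref{le:restrict},
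\[
\ell(Z)=\sum_{\gamma\text{ in }F}(2-\mu(\gamma))-\sum_{\gamma\text{ in }F}(2-y(\gamma))=w(F)-\sigma(F).\qedhere
\]
\end{proof}

If $G$ has no cactus configuration, then $M$ has no negative cycle by Lemma~\ref{le:cycle}. Observation~\ref{ob:pot} and Lemma~\ref{le:tsm} then give an RVR. Together with Lemma~\ref{le:nec}, this proves Theorem~\ref{th:char}.

\subsection{One or two crossings per edge}\label{sse:few}

Let $G$ be 1-plane. A \emph{wedge} is a path $u,z,v$ of $G_p$ whose two edges are consecutive around the dummy-vertex $z$. Its \emph{poles} are $u$ and $v$, and its \emph{wide side} is the side that contains the other two edges at $z$. The configurations of~\cite{BLM} are the following cycles of $G_p$, where all wedges must have their wide side inside the cycle:
\begin{itemize}
\item a \emph{B-configuration} consists of a wedge and an edge of $G$, possibly crossed, between its poles;
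\item a \emph{W-configuration} consists of two wedges;
\item a \emph{T-configuration} consists of three wedges.
\end{itemize}
(We allow an edge through a crossing of a T-configuration to end at the third pole. In that case $G$ also contains a B-configuration.)

\begin{lemma}\label{le:bwt}
The cactus configurations of a 1-plane graph are its B-, W- and T-configurations, with $F$ the inside of the cycle. Their values of $w(F)-\sigma(F)$ are $-1$, $-2$ and $-1$, respectively.
\end{lemma}
\begin{proof}
The three values are immediate. Conversely, let $(K,F)$ be a cactus configuration. No two dummy-vertices are adjacent, so $c_1+c_2+c_3\le k$ and $w(F)\ge k$. Thus $F$ is bounded and $k\le3$. Each cycle of $K$ contributes at least $2$ to $k$, so $K$ is a single cycle. If $k=3$, then $c_3=3$, which gives T. If $k=2$, then either $c_3=2$, which gives W, or $c_3=1$ and $c_1=0$, which gives B.
\end{proof}

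So Theorem~\ref{th:char} contains the characterization of~\cite{BLM}. Two examples show what changes with two crossings per edge.

First, take the sides of a convex $t$-gon, $t\ge5$, and prolong each slightly at both ends to get $t$ edges. The outside of the $t$-gon has weight $-t<-4$, so there is no RVR. (A face bounded by six crossings was noted as an obstruction in~\cite{DG}.) After deleting any edge, the planarization is a forest and an RVR exists. Hence there are infinitely many minimal obstructions.

Second, take three convex pentagons with disjoint interiors that share only one corner $v$. Make $v$ a vertex, and turn all other corners into crossings by prolonging the sides. The inside and the outside of each pentagon have weights $6$ and $-2$, so no cycle is an obstruction. However, the outside of their union has weight $-6$. Hence cacti are needed.

\subsection{Testing algorithm}\label{sse:test}

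We now prove Theorem~\ref{th:test}. Compute $y$ and $M$. Let $H$ be the plane multigraph underlying $M$. The \emph{forward} dart of an angle $\alpha$ has length $\ell(\alpha)$, and we give its \emph{backward} dart length $4-\ell(\alpha)$. All widths are $4$, so Theorem~\ref{th:pot} applies.

Suppose that it returns a simple negative cycle $C$. Give an angle the value $1$ or $-1$ if $C$ uses its forward or backward dart, and $0$ otherwise. This is a circulation in $M$. Its cost with respect to $\ell$ is the length of $C$ minus $4b$, where $b$ is the number of backward darts of $C$. Now add one unit along the cycle around each vertex of $G_p$ that has an angle of value $-1$. This adds at most $4b$ to the cost. We obtain a circulation of negative cost with values in $\{0,1,2\}$. Decompose it in linear time into simple directed cycles. One of them is negative, and Lemma~\ref{le:cycle} turns it into a cactus configuration.

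Otherwise we have a feasible potential, and Observation~\ref{ob:pot} and Lemma~\ref{le:tsm} give an RVR in $O(N)$ time.

If $G_p$ is disconnected, we do this for each component and keep the horizontal and vertical grid lines in linked lists. The components nested directly in an inner face $f$ of another component are placed along the diagonal of one grid cell of $f$, next to a $90^\circ$ angle. The outermost components are likewise placed along a diagonal. Each placement only splices lists, so the total time remains linear.

Finally, the horizontal edges form a planar graph, and so do the vertical ones. Hence $G$ has at most $6n$ edges, and only $O(n)$ grid lines carry an edge or a side of a rectangle. Deleting all other grid lines and renumbering gives an $O(n)\times O(n)$ grid. This proves Theorem~\ref{th:test}.

% ==================================================================
\section{Run-time Considerations: Proof of Theorem~\ref{th:pot}}\label{se:time}
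% ==================================================================

\subsection{Background and outline}

Like Fakcharoenphol and Rao~\cite{FR}, we compute potentials inside small pieces and then work with the distances between their boundary vertices. The tables of these distances have linear total size, which is too large for us. That distances in unweighted undirected planar graphs can be compressed, and encoded by sparse graphs, was shown in~\cite{AGMW,CGMW}. We need a version that handles asymmetric lengths and takes linear time. We use three known results.

\begin{description}
\item[Divisions~\cite{KMS}.] Given a plane triangulation of size $N$ and a parameter $r\le N$ larger than some constant, one can cover its edges in $O(N)$ time by $O(N/r)$ subgraphs, called \emph{regions}, with the following properties. Each region has size $O(r)$ and shares $O(\sqrt r)$ vertices with other regions. The shared vertices lie on $O(1)$ faces of the region.

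\item[Moving a source around a face~\cite{EK}.] Let $P$ be a connected plane graph whose darts have non-negative integer lengths of total $L$, with no cycle of length zero. The algorithm of Eisenstat and Klein moves a source $s$ once around a given face in total time $O(|P|+L)$. It explicitly maintains, for every dart $u\to v$, the \emph{slack} $\ell(u\to v)+d(s,u)-d(s,v)$, where $d$ denotes distance. See also~\cite[Section~7]{EFL}.

\item[General digraphs~\cite{HJS}.] In a digraph of size $m$ with integer lengths in $[-W,W]$, a feasible potential or a negative cycle can be found deterministically in $O(m\log^8m\log(mW))$ time. (The first near-linear algorithm~\cite{BNW} was randomized.)
\end{description}

\subsection{Distance tables have few irregular entries}

Let $P$ be a connected plane graph whose darts have non-negative integer lengths of total at most $L$, where $L\ge1$. A \emph{facial sequence} is a cyclic sequence of distinct vertices that occur in this order on the boundary walk of a face. A vertex set is a \emph{half} if both it and its complement induce connected, possibly empty, subgraphs.

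\begin{observation}\label{ob:half}
(a) A facial sequence switches at most twice between a half and its complement.

(b) For vertices $a,b$ and an integer $h$, the set $A=\{v: d(a,v)-d(b,v)\le h\}$ is a half. If $A$ and its complement are non-empty, then $a\in A$ and $b\notin A$. The same holds for $\{v: d(v,a)-d(v,b)\le h\}$.
\end{observation}
\begin{proof}
If (a) failed, two disjoint paths would join alternating vertices of one face. For (b), the triangle inequality shows that if $v\in A$, then every shortest path from $a$ to $v$ lies in $A$. Likewise, if $v\notin A$, then every shortest path from $b$ to $v$ avoids $A$. For the last statement, reverse all darts.
\end{proof}

Given facial sequences $(s_i)$ and $(t_j)$, indexed cyclically, call a pair $(i,j)$ \emph{irregular} if
\[
d(s_i,t_j)+d(s_{i+1},t_{j+1})\ne d(s_i,t_{j+1})+d(s_{i+1},t_j).
\]
Perturb the lengths by tiny positive amounts so that shortest paths become unique. The resulting \emph{canonical paths} are also shortest for the original lengths, and we use them only in the analysis. A vertex set \emph{hits} $(i,j)$ if it meets one of the four canonical paths from $\{s_i,s_{i+1}\}$ to $\{t_j,t_{j+1}\}$.

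\begin{lemma}\label{le:hit}
If both sequences have at most $k$ terms, then a vertex set $X$ hits at most $8k|X|$ irregular pairs.
\end{lemma}
\begin{proof}
Fix $z\in X$. Consider the $0/1$ matrix whose entry $(i,j)$ tells whether $z$ is on the canonical path from $s_i$ to $t_j$. The canonical paths from $s_i$ form a spanning tree, and the subtree rooted at $z$ is a half. So each row changes value at most twice, cyclically. The same holds for each column. Every change lies in two windows $\{i,i+1\}\times\{j,j+1\}$, so at most $8k$ windows are not constant. In a window of ones we have $d(s,t)=d(s,z)+d(z,t)$ throughout, and the pair is not irregular.
\end{proof}

\begin{lemma}\label{le:irregular}
Let $(s_i)$ and $(t_j)$ be facial sequences with at most $k$ terms each. Suppose that they are either equal, or disjoint and on different faces. Then there are $O(kL^{1/3})$ irregular pairs.
\end{lemma}
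\begin{proof}
Put $\beta=L^{1/3}$ and $\lambda=\beta^2/k$. There are at most $k^2$ pairs, so we may assume that $k\ge\beta$, and hence $\lambda\le\beta$.

Let $\varphi_i(v)=d(s_{i+1},v)-d(s_i,v)$. For an integer $h$, the \emph{level cut} $(i,h)$ is the set of edges with exactly one end in $\{v:\varphi_i(v)\le h\}$. By Observation~\ref{ob:half}, a non-empty level cut has connected sides and separates $s_i$ from $s_{i+1}$.

We first bound the total size of the level cuts. Fix an edge $uv$ and put $\psi(s)=d(s,u)-d(s,v)$. The number of level cuts that contain $uv$ is
\[
\sum_i|\varphi_i(u)-\varphi_i(v)|=\sum_i|\psi(s_{i+1})-\psi(s_i)|.
\]
The function $\psi$ takes integer values between $-\ell(u\to v)$ and $\ell(v\to u)$. By Observation~\ref{ob:half}, it crosses each threshold at most twice along $(s_i)$. So the sum is at most twice the width of $uv$, and the level cuts have total size at most $2L$.

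A pair $(i,j)$ is irregular exactly when $\varphi_i(t_j)\ne\varphi_i(t_{j+1})$. For each irregular pair, choose a level cut $(i,h)$ that separates $t_j$ from $t_{j+1}$. By Observation~\ref{ob:half}(a), each level cut is chosen at most twice. Call the pair \emph{light} if its cut has fewer than $\lambda$ edges. At most $4L/\lambda=4k\beta$ irregular pairs are not light. It remains to count the light pairs.

\medskip\noindent
\emph{Case 1: the sequences are equal.} We ignore the at most $k$ pairs with $i=j$. The cut of any other light pair $(i,j)$ separates $I_{ij}=\{s_{i+1},\dots,s_j\}$ from the rest of the sequence.

We partition the terms of the sequence into classes, starting with a single class and with $X=\emptyset$. As long as there are a class $Q$ and a light pair $(i,j)$ with $|Q\cap I_{ij}|\ge\beta$ and $|Q\setminus I_{ij}|\ge\beta$, we split $Q$ into these two parts and add to $X$ the ends of the edges in the cut of $(i,j)$. There are at most $k/\beta$ splits, so $|X|\le2\lambda k/\beta=2\beta$.

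Every path between two final classes meets $X$. By Lemma~\ref{le:hit}, at most $16k\beta$ light pairs have $s_i$ and $s_j$ in different classes. Now fix $i$ and let $Q$ be the class of $s_i$. Among the indices $j\ne i$ with $s_j\in Q$, the number $|Q\cap I_{ij}|\in\{1,\dots,|Q|-1\}$ determines $j$. If $(i,j)$ is light, this number is less than $\beta$ or greater than $|Q|-\beta$, because no further split is possible. This leaves at most $2\beta$ pairs for each $i$. The total is $O(k\beta)$.

\medskip\noindent
\emph{Case 2: the sequences lie on different faces $f$ and $g$.} We may assume that a light pair exists. Its cut has connected sides and contains an edge of $f$ and an edge of $g$. It is therefore dual to a cycle through $f$ and $g$, and so there is a simple dual path from $f$ to $g$ with fewer than $\lambda$ edges. Delete the corresponding edges from $P$ to obtain $P'$, and let $X$ be the set of their ends. Then $|X|\le2\beta$, so $X$ hits at most $16k\beta$ irregular pairs. Every other irregular pair has the same four distances in $P'$ as in $P$.

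The graph $P'$ is connected, because the deleted edges contain no dual cycle. The boundary walks of $f$ and $g$ have each lost one edge, and what remains of them are two intervals of one boundary walk of $P'$. So we can open each sequence at one place and concatenate the two, after reversing one if necessary, to get a facial sequence of $P'$. At most $2k$ pairs involve one of the two openings. Case 1, applied to $P'$ and the concatenated sequence, bounds the number of remaining irregular pairs by $O(k\beta)$.
\end{proof}

\subsection{Compressing a piece}

\begin{lemma}\label{le:compress}
Let $P$ be a connected plane graph of size $O(r)$ with integer dart lengths and widths at most $\omega$. Suppose that we are given a feasible potential, and $k=O(\sqrt r)$ \emph{terminals} on $O(1)$ given faces. In $O(|P|+k^2)$ time we can construct a digraph $S(P)$ of size $O(kr^{5/12})$ that contains the terminals, has no negative cycle, and has the same distances between terminals as $P$.
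\end{lemma}
\begin{proof}
We first compute all distances between terminals. It suffices to do so for the reduced lengths, which lie in $\{0,\dots,\omega\}$. For this step, contract each strongly connected component of the darts of length zero and delete the loops. This preserves distances, and vertices on a common face stay on a common face.

Fix a tree that contains the terminals and whose leaves are terminals. Cut it at terminals and branching vertices into $O(k)$ paths, and direct each path arbitrarily. For such a path from $a$ to $b$ and any source $s$, the difference $d(s,b)-d(s,a)$ equals the length of the path minus the total slack of its darts. Run the algorithm of~\cite{EK} around each of the given faces. Whenever it changes a slack, update the total of the corresponding path in constant time. When the source first reaches a terminal, one traversal of the $O(k)$ paths gives its distances to all terminals. This takes $O(|P|+k^2)$ time in all. From now on, $d$ refers to the original graph and lengths.

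Partition the terminals into $O(1)$ facial sequences on distinct faces. Consider each ordered pair $(s_i)$, $(t_j)$ of these sequences, including equal ones. Passing to reduced lengths does not affect irregularity, so by Lemma~\ref{le:irregular} there are $m=O(kr^{1/3})$ irregular pairs.

Let $q=\lceil r^{1/12}\rceil$, and cut $(t_j)$ into at most $\lceil k/q\rceil$ blocks of at most $q$ consecutive terms. For each block $J$, cut the list $s_1,s_2,\dots$ into intervals, separating $s_i$ from $s_{i+1}$ whenever $(i,j)$ is irregular for some $t_j\in J$. Let $I$ be one of these intervals, and pick $s^*\in I$ and $t^*\in J$. Summing the equalities of the pairs that are not irregular gives
\[
d(s,t)=d(s,t^*)+\bigl(d(s^*,t)-d(s^*,t^*)\bigr)\qquad\text{for all }s\in I,\ t\in J.
\]
Add to $S(P)$ a new node $z$, an arc $s\to z$ of length $d(s,t^*)$ for each $s\in I$, and an arc $z\to t$ of length $d(s^*,t)-d(s^*,t^*)$ for each $t\in J$.

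Any two terminals $s,t$ are now joined by a walk of two arcs, and every such walk has length $d(s,t)$. Every walk between terminals is a concatenation of such walks. By the triangle inequality, distances are preserved and no cycle is negative. The construction takes $O(k^2)$ time. For each pair of sequences, at most $k\lceil k/q\rceil$ arcs enter the new nodes and at most $k+qm$ leave them. Both numbers are $O(kr^{5/12})$.
\end{proof}

\subsection{Merging pieces}

Every instance of Theorem~\ref{th:pot} is first \emph{normalized} in linear time, as follows. Treat its components separately. Delete all loops, and merge parallel edges by keeping the shortest dart in each direction. A negative loop, or an edge of negative width, gives a negative cycle. Next root a spanning tree, and pass to the reduced lengths for which the tree darts pointing away from the root have length $0$. All tree darts now have lengths in $[0,\omega]$. A dart of length less than $-\omega N$ closes a negative cycle with a tree path. If there is no such dart, then all lengths have absolute value $O(N)$, because the widths are bounded.

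\begin{lemma}\label{le:reduce}
A normalized instance $H$ of size $N$ can be solved in $O(N)$ time, plus the time needed to solve instances of total size $O(N)$, each of size $O(\log^{120}N)$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Let $r=\lceil\log N\rceil^{120}$. Triangulate $H$ and compute the division of~\cite{KMS}. Discard the added edges, and keep each edge of $H$ in only one region. The \emph{pieces} are the components of the resulting regions that have an edge. The \emph{terminals} of a piece are the vertices it shares with other pieces. Each face of a region lies in one face of each of its pieces, so the terminals of a piece lie on $O(1)$ of its faces. The pieces of one region are vertex-disjoint, so together they have $O(\sqrt r)$ terminals.

The pieces are the smaller instances. If one of them has a negative cycle, or if there is only one piece, we are done. Otherwise each piece $P$ has a terminal and a feasible potential $p_P$, and we apply Lemma~\ref{le:compress}. This takes $O(N)$ time, and the graphs $S(P)$ have total size
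\[
O\bigl((N/r)\cdot\sqrt r\cdot r^{5/12}\bigr)=O(N/r^{1/12})=O(N/\log^{10}N).
\]

List the edges of $H$ piece by piece, and let $H_i$ consist of all vertices and the first $i$ edges. Thus $H_i$ contains some complete pieces and part of at most one more. Let $S_i$ be formed by the graphs $S(P)$ of the complete pieces and the darts of the partial piece. Then $S_i$ has a negative cycle if and only if $H_i$ has one, and~\cite{HJS} decides this in $O(N/\log N)$ time. By binary search we find, in $O(N)$ time, the largest $i$ for which $H_i$ has no negative cycle, together with a feasible potential $\pi$ of $S_i$.

We extend $\pi$ into each complete piece $P$ by setting
\[
p(v)=\min\{\pi(b)+d_P(b,v): b\text{ is a terminal of }P\}.
\]
This is feasible on $P$. It agrees with $\pi$ on the terminals, because $\pi(b')\le\pi(b)+d_P(b,b')$ for all terminals $b,b'$. To compute $p-p_P$, run Dijkstra's algorithm with the reduced lengths of $p_P$ and initial labels $\pi(b)-p_P(b)$. By the same inequality these labels differ by $O(|P|)$, so with buckets this takes $O(|P|)$ time. We now have a feasible potential of $H_i$.

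If $H_i=H$, we are done. Otherwise let $uv$ be the next edge. Its width is non-negative, so a simple negative cycle of $H_{i+1}$ consists of one dart of $uv$ and a path in $H_i$. Using the potential of $H_i$, we compute shortest paths from $u$ to $v$ and from $v$ to $u$ in linear time. One of them completes a negative cycle.
\end{proof}

Apply Lemma~\ref{le:reduce} to $H$, and then once more to each of the resulting instances. What remains are instances of total size $O(N)$, each of size $O((\log\log N)^{120})$. After normalization, each of them is described by $o(\log N)$ bits. We solve all possible instances of this size in advance with the Bellman--Ford algorithm, in $N^{o(1)}$ total time, and store the answers in a table. Each remaining instance is then encoded and looked up in time linear in its size. This proves Theorem~\ref{th:pot}.

\begin{corollary}
In a planar bipartite graph with $n$ vertices, one can find a perfect matching, or decide that none exists, in $O(n)$ time.
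\end{corollary}
\begin{proof}
The reduction of Miller and Naor~\cite{MN} produces edges of width $1$, as we now recall. We may assume that the graph is connected and embedded, with equally many white and black vertices. As in Lemma~\ref{le:exists}, find integer edge values $y$ with sum $1$ at every vertex. Direct the dual $f\to g$ of each edge $e$ so that the white end of $e$ is on its left. Any other such edge values differ from $y$ by a circulation, so they are exactly the functions $x(e)=y(e)+p(f)-p(g)$ with $p$ integral. The condition $0\le x\le1$ says that $p$ is feasible for the dart lengths $y(e)$ and $1-y(e)$. Apply Theorem~\ref{th:pot}.
\end{proof}

% ==================================================================
\section{Ortho-polygon Setting}\label{se:opvr}
% ==================================================================

When no RVR exists, Lemmas~\ref{le:cycle} and~\ref{le:bwt} tell us where reflex corners are needed.

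\begin{theorem}\label{th:four}
Every 3-connected 1-plane graph $G$ has an OPVR with at most four reflex corners per vertex.
\end{theorem}

Infinitely many 3-connected 1-plane graphs need four reflex corners at some vertex~\cite{LMT}, so this is optimal. As in~\cite{LMT}, we charge the configurations to their poles. We first describe the wedges that share their poles.

\begin{lemma}\label{le:poles}
In a 3-connected 1-plane graph, each pair $\{u,v\}$ is the pair of poles of at most two wedges. At most one pair has two wedges that form a W-configuration. For every other pair, at most one of its wedges is the wedge of a B-configuration.
\end{lemma}
\begin{proof}
Every edge that meets a wedge with poles $u,v$ is incident to $u$ or $v$. So the connected graph $G-\{u,v\}$ lies in a single region $R$ of the union of these wedges. The two edges that leave a wedge on its wide side end in $G-\{u,v\}$. Hence every one of these wedges has $R$ on its wide side, and there are at most two of them.

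Suppose that there are two. They form a W-configuration exactly when $R$ is bounded. In that case $u$ and $v$ are the only original vertices on the outer face of $G_p$, which determines the pair. Now let $R$ be unbounded. If the edge $uv$ is absent or runs outside $R$, then neither wedge forms a B-configuration with it. Otherwise it cuts $R$ into two parts, one on the wide side of each wedge, and only one part is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}]
Let $A$ be the simple graph whose edges are the pairs of poles of wedges. It is planar, since we can draw each wedge slightly shifted away from its wide side. By the four color theorem~\cite{RSST}, $A$ has a proper coloring with colors $1,2,3,4$. We name the colors so that the poles of the W-configuration, if there is one, have colors $1$ and $2$. Call an edge of $A$ \emph{double} if its colors are $\{1,2\}$ or $\{3,4\}$. Every triangle of $A$ has a double edge.

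Select all wedges whose poles form a double edge, and the wedges of all B-configurations. Then every B- and T-configuration has a selected wedge, and the W-configuration has two. By Lemma~\ref{le:poles}, a double edge has at most two selected wedges, and any other edge of $A$ has at most one.

Let $A_1$ consist of the edges of $A$ between colors $\{1,3\}$ and $\{2,4\}$, and let $A_2$ consist of those between $\{1,4\}$ and $\{2,3\}$. Double edges lie in both graphs, and every other edge lies in one. Both graphs are planar and bipartite, so any $t$ of their vertices span at most $2t$ edges. By Hall's theorem, each has an orientation with out-degrees at most $2$. Hence we can assign each selected wedge to one of its poles so that no vertex receives more than four wedges.

For each selected wedge $u,z,v$ assigned to $u$, decrease $\mu$ by one at the angle of $G_p$ at $u$ that is next to the edge $uz$ on the wide side. This increases the length $y-\mu$ of that arc of $M$ by one. By Lemmas~\ref{le:cycle} and~\ref{le:bwt}, every simple cycle of $M$ that was negative runs through all angles along the inside of a B-, W- or T-configuration, and had length $-1$, $-2$ or $-1$, respectively. It gains one unit for each selected wedge of that configuration. So $M$ no longer has a negative cycle.

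Observation~\ref{ob:pot} now gives an angle assignment $x\ge\mu$ for the modified $\mu$. We still have $x=1$ at dummy-vertices, and the negative values of $x$ at any vertex sum to at least $-4$. Lemma~\ref{le:tsm}(b) completes the proof.
\end{proof}

% ==================================================================
\section{Conclusions and Open Problems}\label{se:concl}
% ==================================================================

We characterized all embedded graphs that have a rectangle visibility representation, and we showed how to find a representation or an obstruction in linear time. We also determined the number of reflex corners that 3-connected 1-plane graphs need in the worst case.

The constants in our algorithm are far too large for practical use. Is there a simple linear-time algorithm, at least for graphs with two crossings per edge? Can the bound on the widths be dropped from Theorem~\ref{th:pot}?

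Our methods rely on the planarization. They therefore do not address the question, raised in~\cite{BLM}, of the complexity of the problem when only the rotational scheme and the outer face are prescribed.

\end{document}
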